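\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Proj}{\operatorname{Proj}}
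\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gq}{/\!\!/}
\newcommand{\GIT}{\calM^{\operatorname{GIT}}}
\newcommand{\MK}{\calM^{\operatorname{K}}}
\newcommand{\BBG}{(\calB_4/\Gamma)^*}
\newcommand{\oBG}{\overline{\calB_4/\Gamma}}

\title[Compactifications of moduli of cubic surfaces]{Non-isomorphic compactifications of the moduli space of cubic surfaces via a weighted blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The GIT moduli space of cubic surfaces has two natural modifications at its only non-stable point: the Kirwan blowup, and the toroidal compactification of the ball quotient model. Casalaina-Martin, Grushevsky, Hulek and Laza proved that these are not isomorphic, and not $K$-equivalent, although their classes in the Grothendieck ring agree. We give a short proof of all three statements. The invariants of the Luna slice turn out to form a polynomial ring, which makes the Kirwan blowup a weighted blowup of a smooth point, with weights $(3,3,7,8)$. The toroidal compactification, on the other hand, is the quotient of a smooth variety by a group of order prime to $7$. It follows in addition that the two spaces are not homeomorphic.
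\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The moduli space $\calM$ of smooth complex cubic surfaces can be compactified by invariant theory or by Hodge theory. The first approach gives the GIT quotient $\GIT$, in which a single point $\Delta$, represented by the cubic with three $A_2$ singularities, fails to be stable. The second, due to Allcock--Carlson--Toledo \cite{ACT}, gives the Baily--Borel compactification $\BBG$ of a four-dimensional ball quotient. The period map identifies the two spaces, and takes $\Delta$ to the cusp.

Each theory has its own way of replacing this point by a divisor. We thus have the Kirwan blowup and the toroidal compactification,
$$
\MK\xrightarrow{\ \pi\ }\GIT=\BBG\xleftarrow{\ p\ }\oBG\,,
$$
with reduced exceptional divisors $D\subseteq\MK$ and $T\subseteq\oBG$. Both are normal projective varieties with finite quotient singularities. Casalaina-Martin, Grushevsky, Hulek and Laza found that their Betti numbers coincide \cite[App.~C]{CGHL23}, and then proved the three theorems below \cite{CGHL24}. The purpose of this paper is to give simpler proofs.

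\begin{teo}[{\cite[Thm.~1.1]{CGHL24}}]\label{T:NonIso}
Let $f:\MK\dashrightarrow\oBG$ be the birational map induced by the identity of $\calM$. Then $f$ is not a morphism, and neither is $f^{-1}$.
\end{teo}

The second theorem rules out abstract isomorphisms too. Two normal projective $\QQ$-Gorenstein varieties $Y_1,Y_2$ are called \emph{$K$-equivalent} if there are proper birational morphisms $g_i:Z\to Y_i$ from a smooth variety with $g_1^*K_{Y_1}\sim_\QQ g_2^*K_{Y_2}$.

\begin{teo}[{\cite[Thm.~1.2]{CGHL24}}]\label{T:NonK}
There is no $K$-equivalence between $\MK$ and $\oBG$.
\end{teo}

\begin{teo}[{\cite[Thm.~1.3]{CGHL24}}]\label{T:L}
In the Grothendieck ring of varieties, $[\MK]=[\oBG]$.
\end{teo}

In \cite{CGHL24} each of these has its own argument. Theorem~\ref{T:NonIso} is obtained from the way the discriminant meets $D$ and $T$. Theorem~\ref{T:NonK} is obtained by comparing the top self-intersections of the canonical classes at the prime~$5$. On the GIT side this takes a Riemann--Hurwitz formula for Kirwan blowups, the multiplicity of the Eckardt divisor along the $3A_2$ orbit, and a case analysis of the stabilizers along $D$. On the ball quotient side it takes Naruki's compactification of the marked moduli space \cite{Nar}, and its identification with a toroidal compactification \cite{GKS}. Theorem~\ref{T:L} is obtained by computing the quotient of a toric threefold by $S_3$, stratum by stratum. Later, Casalaina-Martin, Grushevsky and Hulek \cite[\S2]{CGH} computed $D^4=-1/504$, and combined this with the formulas of \cite{CGHL24} to confirm Theorem~\ref{T:NonK}.

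We replace all the work on the GIT side by the following description of $\MK$. It is a consequence of the fundamental theorem on symmetric polynomials, and to our knowledge it has not been noted before.

\begin{teo}\label{T:weighted}
The point $\Delta\in\GIT$ is smooth, and in suitable \'etale coordinates at $\Delta$ the morphism $\pi:\MK\to\GIT$ is the weighted blowup with weights $(3,3,7,8)$.
\end{teo}

We keep from \cite{CGHL24} the idea of comparing the numbers $K^4$ at a single prime, but use the prime~$7$. One of the weights is $7$, and this puts a $7$ in a denominator on $\MK$. No such denominator can occur on $\oBG$, for the simple reason that $7$ does not divide the order of $\GL(5,\FF_3)$. As a result, no discrepancy or intersection number on $\oBG$ has to be computed, and the discriminant, the Eckardt divisor and marked cubic surfaces play no role.

The paper is organized as follows. Section~\ref{sec:example} recalls the weighted blowup of affine space. In Section~\ref{sec:GIT} we prove Theorem~\ref{T:weighted}, and in Section~\ref{sec:ball} we prove two lemmas on the toroidal compactification. Theorems~\ref{T:NonK} and~\ref{T:NonIso} are deduced in Section~\ref{sec:nonK}, where we also observe that $\MK$ and $\oBG$ are not homeomorphic. Theorem~\ref{T:L} is deduced in Section~\ref{sec:L}.

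\begin{rem}
We quote two facts about cubic surfaces: the classical list of semi-stable closed orbits, and the main theorem of \cite{ACT}. Everything else we quote is general theory, namely toric varieties, Kirwan's construction, Luna's slice theorem and toroidal compactifications. No result of \cite{CGHL23,CGHL24,CGH} is used in the proofs.
\end{rem}

\section{A model example}\label{sec:example}

Let $w=(w_1,\dots,w_4)$ be positive integers, no three of which have a common factor. Give the coordinate $y_i$ on $\CC^4$ the weight $w_i$, and let $J_n\subseteq\CC[y_1,\dots,y_4]$ be the ideal spanned by the monomials of weight at least $n$. The \emph{weighted blowup} of the origin is
$$
\epsilon:\Bl_w\CC^4=\Proj\bigoplus_{n\ge0}J_n\longrightarrow\CC^4\,.
$$
This is the toric variety of the polyhedron $\{m\in\RR^4_{\ge0}:w\cdot m\ge1\}$, so its fan is the star subdivision at $w$ of the cone spanned by the standard basis $e_1,\dots,e_4$ of $\ZZ^4$ (see \cite{CLS}). We write $E$ for the toric divisor of the ray $w$, which is the reduced exceptional divisor, and set $E^4=(E|_E)^3$. The following is standard.

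\begin{lem}\label{L:toric}
We have $E\cong\PP(w_1,\dots,w_4)$ and $[E]=[\PP^3]$. Moreover,
$$
K_{\Bl_w\CC^4}=\epsilon^*K_{\CC^4}+\Big(\sum w_i-1\Big)E\,,\qquad E^4=-\frac{1}{w_1w_2w_3w_4}\,.
$$
\end{lem}

\begin{proof}
The fan of $E$ lives in the lattice $\ZZ^4/\ZZ w$, and its cones are spanned by the proper subsets of $\{e_1,\dots,e_4\}$. This is the fan of $\PP(w_1,\dots,w_4)$. Whatever $w$ is, $E$ therefore has $\binom{4}{k+1}$ torus orbits isomorphic to $(\CC^*)^k$, so $[E]=[\PP^3]$.

If $L_i$ is the toric divisor of $e_i$, then $\operatorname{div}(y_i)=L_i+w_iE$. The form $\bigwedge dy_i/y_i$ has divisor $-E-\sum L_i$, so $\bigwedge dy_i$ has divisor $(\sum w_i-1)E$. Finally, the cone spanned by $e_1,e_2,e_3,w$ has multiplicity $w_4$, which gives $1/w_4=L_1L_2L_3E=-w_1w_2w_3E^4$.
\end{proof}

\section{The GIT model and its Kirwan blowup}\label{sec:GIT}

\subsection{Preliminaries on the GIT model}

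Let $X\subseteq\PP H^0(\PP^3,\calO(3))$ be the locus of semi-stable cubic surfaces, let $G=\PGL(4,\CC)$, and let $q:X\to\GIT$ be the quotient. Exactly one closed orbit in $X$ is not stable, namely the orbit $O$ of the surface defined by
$$
F=x_0x_1x_2+x_3^3
$$
(see \cite[(3.1), (4.6)]{ACT}). Its image in $\GIT$ is $\Delta$.

The Kirwan blowup $\MK$ is the GIT quotient of the blowup of $X$ along $O$, linearized by $\calO(d)$ minus the exceptional divisor, for $d\gg0$ \cite[\S3]{Kir}. Equivalently (see also \cite[Prop.~3.4]{ER}), if $\calI$ is the ideal sheaf of $O$, then
\begin{equation}\label{E:Kirwan}
\MK=\Proj_{\GIT}\bigoplus_{n\ge0}(q_*\calI^n)^G\,.
\end{equation}

We will need the stabilizer $H\subseteq G$ of $[F]$, and its action on the normal space $N$ to $O$ at $[F]$. These are well known (e.g., \cite[\S3.3]{CGHL24}, \cite[\S2]{ABL}), and we recall how to find them. Set
$$
\TT=\{\diag(t_0,t_1,t_2,1):t_0t_1t_2=1\}\,.
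$$

\begin{lem}\label{L:slice}
We have $H=\TT\rtimes S_3$, where $S_3$ permutes $x_0,x_1,x_2$. There are linear coordinates $a_i,b_i$ \textup{(}$i=0,1,2$\textup{)} on $N$ in which $\TT$ acts by $(a_i,b_i)\mapsto(t_i^2a_i,t_i^3b_i)$, and $S_3$ permutes the indices.
\end{lem}

\begin{proof}
The surface $F=0$ has three singular points. They span the plane $x_3=0$, and their tangent cones are $x_1x_2=0$, $x_0x_2=0$ and $x_0x_1=0$. An element of $H$ thus preserves the plane $x_3=0$, and permutes the other three coordinate planes. After scaling its matrix so that it fixes $x_3$, we see that it lies in $\TT\rtimes S_3$. Conversely, these matrices fix the form $F$.

The tangent space to $O$ is spanned by the forms $x_i\,\partial F/\partial x_j$. Hence $N$ is the degree $3$ part of $\CC[x_0,\dots,x_3]/(x_1x_2,\,x_0x_2,\,x_0x_1,\,x_3^2)$. Its elements can be written uniquely as $\sum_{i=0}^2(a_ix_i^2x_3+b_ix_i^3)$, and $H$ acts on them by substitution.
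\end{proof}

\subsection{The invariants of the Luna slice}

The next proposition is the main computation of the paper. Its first step, passing to torus invariants, is the one that in the marked case produces Naruki's cone over $(\PP^1)^{3}$; see \cite{Nar} and \cite[\S2]{ABL}.

\begin{pro}\label{P:invariants}
The ring $\CC[N]^H$ is a polynomial ring in the four invariants
\begin{align*}
A&=a_0a_1a_2\,,& P&=a_0^3b_1^2b_2^2+b_0^2a_1^3b_2^2+b_0^2b_1^2a_2^3\,,\\
B&=b_0b_1b_2\,,& Q&=b_0^2a_1^3a_2^3+a_0^3b_1^2a_2^3+a_0^3a_1^3b_2^2\,.
\end{align*}
The degrees of $A,B,P,Q$ are $3,3,7,8$, respectively.
\end{pro}

\begin{proof}
Put $z_i=b_i^2/a_i^3$. The elementary symmetric functions of $z_0,z_1,z_2$ are
\begin{equation}\label{E:sigma}
\sigma_1=Q/A^3\,,\qquad\sigma_2=P/A^3\,,\qquad\sigma_3=B^2/A^3\,.
\end{equation}
In particular the algebraically independent elements $A,z_0,z_1,z_2$ are algebraic over $\CC(A,B,P,Q)$, so $A,B,P,Q$ are algebraically independent.

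A monomial $\prod a_i^{m_i}b_i^{n_i}$ is $\TT$-invariant exactly when $2m_i+3n_i$ has the same value $k$ for $i=0,1,2$. Let $R_k$ be the span of the invariant monomials with a given $k$. Since $S_3$ preserves $R_k$, it suffices to show that $R_k^{S_3}\subseteq\CC[A,B,P,Q]$.

Write $k=2r+3s+6d$ with $r\in\{0,1,2\}$, $s\in\{0,1\}$ and $d\in\ZZ$. The solutions of $2m+3n=k$ in non-negative integers are $(m,n)=(r+3d-3j,\,s+2j)$ with $0\le j\le d$. Thus $R_k$ consists of the elements
$$
A^rB^s\cdot A^{3d}g(z_0,z_1,z_2)\,,
$$
where $g$ is a polynomial of degree at most $d$ in each variable. Such an element is $S_3$-invariant exactly when $g$ is symmetric. In that case, by the fundamental theorem on symmetric polynomials, $g$ is a polynomial of total degree at most $d$ in $\sigma_1,\sigma_2,\sigma_3$. By \eqref{E:sigma}, $A^{3d}g$ is then a polynomial in $A^3,Q,P,B^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:weighted}}

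By Proposition~\ref{P:invariants}, $N\gq H=\CC^4$, with coordinates $A,B,P,Q$. Let $\mm\subseteq\CC[N]$ be the ideal of the origin. Then $(\mm^n)^H$ is spanned by the homogeneous invariants of degree at least $n$. In the notation of Section~\ref{sec:example}, this says that
\begin{equation}\label{E:Jn}
(\mm^n)^H=J_n\qquad\text{for }w=(3,3,7,8)\,.
\end{equation}

It remains to transport this to $\GIT$. As $X$ is smooth and $O$ is closed, Luna's slice theorem \cite[\S III.1]{Luna} provides a smooth affine $H$-invariant locally closed subvariety $W\subseteq X$ through $[F]$, and \'etale morphisms
$$
\GIT\longleftarrow U=W\gq H\longrightarrow N\gq H\,,
$$
with equivariant isomorphisms
$$
X\times_{\GIT}U\cong G\times^HW\,,\qquad N\times_{N\gq H}U\cong W\,.
$$
The image of $[F]$ in $U$ maps to $\Delta$ and to $0$. In particular, $\Delta$ is a smooth point.

Shrink $U$ so that no other point maps to $\Delta$ or to $0$, and let $\mm_W$ be the ideal of $[F]$ in $W$. Then $\calI$ pulls back to the ideal of $G\times^H\{[F]\}$, and $\mm$ pulls back to $\mm_W$. Taking invariants commutes with flat base change on the quotient, so $(q_*\calI^n)^G$ and $(\mm^n)^H$ both pull back to the ideal $(\mm_W^n)^H$ on $U$. By \eqref{E:Kirwan} and \eqref{E:Jn}, we obtain an isomorphism over $U$
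\begin{equation}\label{E:local}
\MK\times_{\GIT}U\cong\Bl_{(3,3,7,8)}\CC^4\times_{\CC^4}U\,,
\end{equation}
which is the assertion of the theorem.\qed

\begin{cor}\label{C:Kirwan}
We have $D\cong\PP(3,3,7,8)$, $K_{\MK}=\pi^*K_{\GIT}+20D$ and $D^4=-1/504$.
\end{cor}

\begin{proof}
By \eqref{E:local}, the divisors $D$ and $E$ are isomorphic and have a common \'etale neighborhood. Now apply Lemma~\ref{L:toric}.
\end{proof}

\begin{rem}
This recovers the discrepancy found in \cite[\S6.3]{CGHL24} as $3+3+7+8-1$, and the denominator found in \cite[Thm.~2.2]{CGH} as $3\cdot3\cdot7\cdot8$.
\end{rem}

\section{The ball quotient model}\label{sec:ball}

\subsection{Preliminaries on the ball quotient}

Let $\omega$ be a primitive cube root of unity, and let $\calE=\ZZ[\omega]$. Let $\Lambda$ be the hermitian $\calE$-lattice with an orthogonal basis $u_0,\dots,u_4$ of norms $-1,1,1,1,1$; the form $\langle\ ,\ \rangle$ is taken to be linear in the first variable. The group $\Gamma=\Aut(\Lambda)\subseteq\GL(5,\calE)$ acts on the ball $\calB_4$ of negative lines in $\Lambda\otimes_\calE\CC$. The theorem of Allcock--Carlson--Toledo \cite[Thms.~2.14 and~3.17]{ACT} states that the period map extends to an isomorphism $\GIT\cong\BBG$ carrying $\GIT-\{\Delta\}$ onto $\calB_4/\Gamma$. In particular, there is only one cusp.

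We use the following general facts from \cite[Ch.~III, IV]{AMRT}. The toroidal compactification of an arithmetic ball quotient is unique and projective, and it replaces each cusp by an irreducible divisor. If $\Gamma'\subseteq\Gamma$ is a neat normal subgroup of finite index, then $\overline{\calB_4/\Gamma'}$ is smooth, and $\oBG$ is its quotient by $\Gamma/\Gamma'$. Thus $\oBG$ is $\QQ$-factorial, $T$ is irreducible, and $f$ restricts to an isomorphism
\begin{equation}\label{E:open}
\MK-D\cong\GIT-\{\Delta\}\cong\oBG-T\,.
\end{equation}

\subsection{Denominators of intersection numbers}

\begin{lem}\label{L:seven}
The variety $\oBG$ is the quotient of a smooth projective variety by a finite group of order prime to $7$. Consequently, for every integral Weil divisor $\Theta$ on $\oBG$, the denominator of $\Theta^4$ is prime to $7$.
\end{lem}

\begin{proof}
Let $\Gamma'$ be the kernel of $\Gamma\to\GL(5,\calE/3\calE)$. Being a principal congruence subgroup of level $3$, it is neat, so $Y=\overline{\calB_4/\Gamma'}$ is smooth. The ring $\calE/3\calE$ is local, of order $9$, with residue field $\FF_3$. Hence the order of $\Gamma/\Gamma'$ divides
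$$
|\GL(5,\calE/3\calE)|=3^{25}\,|\GL(5,\FF_3)|=3^{35}\cdot2\cdot8\cdot26\cdot80\cdot242\,,
$$
which is prime to $7$.

The degree of the quotient map $\rho:Y\to\oBG$ is then also prime to $7$. Since $\rho$ is finite and $\Theta$ is Cartier outside a set of codimension $2$, the divisor $\rho^*\Theta$ is integral. As $Y$ is smooth, it is Cartier, and so $\deg(\rho)\,\Theta^4=(\rho^*\Theta)^4\in\ZZ$.
\end{proof}

\subsection{The boundary divisor}

The next lemma is needed only for Theorem~\ref{T:L}. In \cite[\S4.2]{CGHL24} it is derived from Naruki's compactification. We read it off from the stabilizer of the cusp, which is also the approach to $T$ taken in \cite[App.~C]{CGHL23}. The isometries in the proof are the usual Heisenberg translations.

\begin{lem}\label{L:T}
We have $T\cong\PP^3$.
\end{lem}

\begin{proof}
The vectors $v=u_0+u_1$ and $v'=\omega u_0+(1+\omega)u_1$ are isotropic, and $\langle v,v'\rangle=1$. We have $\Lambda=\calE v\oplus\Lambda_0\oplus\calE v'$, where $\Lambda_0=\calE^3$ is spanned by $u_2,u_3,u_4$. The points of $\calB_4$ are the lines
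$$
[\tau v+z+v']\,,\qquad\tau\in\CC,\quad z\in\CC^3,\quad2\operatorname{Re}\tau+\langle z,z\rangle<0\,.
$$
Up to scalars, the stabilizer of the cusp $[v]$ is the group $\Gamma_v$ fixing the vector $v$. This group preserves $v^\perp=\calE v\oplus\Lambda_0$, so it acts on the coordinate $z$ through a homomorphism
$$
\Gamma_v\longrightarrow\Lambda_0\rtimes\Aut(\Lambda_0)\,,
$$
whose kernel consists of the translations of $\tau$ by $\sqrt{-3}\,\ZZ$. The toroidal compactification is formed by dividing by this kernel, adding the divisor $\{\exp(2\pi\tau/\sqrt3)=0\}\cong\CC^3$, and dividing by the remaining action of $\Gamma_v$. Thus $T$ is the quotient of $\CC^3$ by the image of the homomorphism.

We claim that the homomorphism is surjective. Any isometry of $\Lambda_0$ extends to $\Lambda$ by fixing $v$ and $v'$. The translation by $\lambda\in\Lambda_0$ is induced by
$$
v\mapsto v\,,\qquad x\mapsto x-\langle x,\lambda\rangle v\quad(x\in\Lambda_0)\,,\qquad v'\mapsto v'+\lambda+\omega\langle\lambda,\lambda\rangle v\,,
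$$
which is an isometry because $\omega+\bar\omega=-1$. This proves the claim.

The vectors of norm $1$ in $\Lambda_0$ are the unit multiples of $u_2,u_3,u_4$, so $\Aut(\Lambda_0)=\mu_6^3\rtimes S_3$. Therefore
\[
T\cong\Sym^3\big((\CC/\calE)/\mu_6\big)\cong\Sym^3\PP^1\cong\PP^3\,.\qedhere
\]
\end{proof}

\section{Proofs of non-$K$-equivalence and non-isomorphism}\label{sec:nonK}

\begin{proof}[Proof of Theorem~\ref{T:NonK}]
By the projection formula, $K$-equivalent fourfolds have the same value of~$K^4$. We show that $K_{\MK}^4\ne K_{\oBG}^4$.

The variety $\GIT$ is smooth at $\Delta$ and has finite quotient singularities elsewhere. Hence $K_{\GIT}$ is $\QQ$-Cartier, and $K_{\oBG}=p^*K_{\GIT}+cT$ for some \emph{integer} $c$. Since $D$ and $T$ are contracted to a point, all mixed terms vanish when we take fourth powers. With Corollary~\ref{C:Kirwan} we get
$$
K_{\MK}^4-K_{\GIT}^4=-\frac{20^4}{504}=-\frac{20000}{63}\,,\qquad\qquad K_{\oBG}^4-K_{\GIT}^4=(cT)^4\,.
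$$
The denominator of the first number is divisible by $7$. By Lemma~\ref{L:seven}, that of the second is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:NonIso}]
Suppose that $f$ is a morphism. It is then surjective, so by \eqref{E:open} it maps the irreducible divisor $D$ onto $T$, and it contracts no divisor. The difference $K_{\MK}-f^*K_{\oBG}$ is supported on contracted divisors, so it vanishes. Any resolution of $\MK$ now exhibits a $K$-equivalence, contrary to Theorem~\ref{T:NonK}. As $T$ is also irreducible, the same argument applies to $f^{-1}$.
\end{proof}

The prime $7$ also distinguishes the underlying topological spaces.

\begin{cor}
The spaces $\MK$ and $\oBG$ are not homeomorphic in the Euclidean topology.
\end{cor}

\begin{proof}
For a finite group $\Phi\subseteq\mathrm U(4)$, the space $\CC^4/\Phi$ is the cone over $S^7/\Phi$, so its second local homology group at the origin, with coefficients in $\FF_7$, is $H_1(S^7/\Phi,\FF_7)$. By transfer, this vanishes if $7\nmid|\Phi|$. By Lemma~\ref{L:seven}, the second local homology group therefore vanishes at every point of $\oBG$.

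On the other hand, the chart of $\Bl_{(3,3,7,8)}\CC^4$ given by the cone spanned by $e_1,e_2,w,e_4$ is $\CC^4/\mu_7$, where $\mu_7$ acts with weights $(3,3,-1,8)$. This action is free on $S^7$, so $H_1(S^7/\mu_7,\FF_7)=\FF_7$. By Theorem~\ref{T:weighted}, the same singularity occurs on $\MK$.
\end{proof}

\section{Proof of the equality of Grothendieck classes}\label{sec:L}

\begin{proof}[Proof of Theorem~\ref{T:L}]
By \eqref{E:open}, we have $[\MK]-[\oBG]=[D]-[T]$. Corollary~\ref{C:Kirwan} and Lemma~\ref{L:toric} give $[D]=[\PP(3,3,7,8)]=[\PP^3]$, and Lemma~\ref{L:T} gives $[T]=[\PP^3]$.
\end{proof}

\end{document}
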